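\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\B}{\mathcal B}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{String}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Smooth, topological and homotopy classification of Bazaikin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R55, 57R65, 57R90; Secondary 53C20}

\begin{abstract}
We classify all Bazaikin spaces up to homeomorphism, diffeomorphism and homotopy equivalence. Fang and Shen found a homeomorphism criterion when the order $s$ of the sixth cohomology group is prime to $5$. It remains valid whenever $625\nmid s$, but a further congruence is needed in general. We also count the smooth structures on each Bazaikin space, and give infinitely many pairs of Bazaikin spaces that are homeomorphic but not diffeomorphic.
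\end{abstract}

\maketitle
\tableofcontents

\section{Background and statements of the main theorems}

Two classical families contain infinitely many closed simply connected manifolds of positive sectional curvature in a fixed dimension: the Eschenburg spaces in dimension $7$ and the Bazaikin spaces \cite{Ba} in dimension $13$. The first family is studied through the invariants of Kreck and Stolz \cite{KS}, which Kruggel \cite{Kru} computed for most of its members. We develop and compute analogous invariants for the second.

A \emph{Bazaikin tuple} is a tuple $q=(q_0,\dots,q_5)$ of odd integers with sum zero such that $\gcd(q_i+q_j,q_k+q_l)=2$ for all distinct $i,j,k,l$. It defines the closed simply connected $13$-manifold
\[
\B_q=\operatorname{diag}(z^{q_0},\dots,z^{q_5})\backslash\SU(6)/\Sp(3).
\]
Let $\sigma_i=\sigma_i(q)$ be the elementary symmetric functions. As $\B_{-q}=\B_q$, the main theorems are stated for tuples with $\sigma_3=8s>0$. For two tuples, put $\Delta\sigma_i=\sigma_i(q)-\sigma_i(q')$.

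By Bazaikin \cite{Ba} and Florit--Ziller \cite{FL}, the integral cohomology of $\B_q$ agrees with $\Z[x]/(sx^3)$ through degree $8$, where $x$ is the Euler class of the circle bundle $\SU(6)/\Sp(3)\to\B_q$. Moreover $\gcd(s,6)=1$ and $p_1=-\sigma_2x^2$. Florit and Ziller also showed that, once $\sigma_2$ and $s$ are fixed, $p_2$ and the linking form correspond to $\sigma_4$ and $\pm\sigma_5$ modulo $s$.

The closest earlier work is that of Fang and Shen \cite{FS}. Assuming $5\nmid s$, they proved that $\B_q$ and $\B_{q'}$ are homeomorphic exactly when \eqref{eq:FS} below holds. Under the same assumption they bounded the number of smooth structures by $12\gcd(s,7)$. They left the diffeomorphism classification open. The following results hold for every $s$.

\begin{theorem}\label{thm:top}
$\B_q$ and $\B_{q'}$ are homeomorphic if and only if
\begin{equation}\label{eq:FS}
\Delta\sigma_2=\Delta\sigma_3=0,\qquad 7\Delta\sigma_4\equiv\Delta\sigma_5\equiv0\pmod s,
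\end{equation}
and, in case the exponent $e$ of $5$ in $s$ is at least $4$,
\begin{equation}\label{eq:five}
\Delta\sigma_5\equiv2\sigma_5(q)\,\Delta\sigma_4\pmod{5^{e+1}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:diff}
$\B_q$ and $\B_{q'}$ are diffeomorphic if and only if they are homeomorphic, $\Delta\sigma_4\equiv0\pmod s$, and $q\equiv q'\pmod 8$ after reordering.
\end{theorem}

\begin{theorem}\label{thm:htpy}
$\B_q$ and $\B_{q'}$ are homotopy equivalent if and only if
\begin{gather*}
\Delta\sigma_3=0,\qquad \Delta\sigma_2\equiv0\pmod{120},\qquad\Delta\sigma_5\equiv0\pmod s,\\
5\Delta\sigma_5\equiv3\sigma_3\Delta\sigma_2\pmod{2^9\cdot3^2}.
\end{gather*}
\end{theorem}

\begin{theorem}\label{thm:count}
The smooth manifolds homeomorphic to $\B_q$ fall into exactly $2\gcd(s,7)$ diffeomorphism types if $3\nmid\sigma_2$, and exactly $4\gcd(s,7)$ if $3\mid\sigma_2$.
\end{theorem}

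Neither the congruence \eqref{eq:five} nor the condition modulo $8$ can be dropped.

\begin{theorem}\label{thm:ex}
(a) The Bazaikin tuples
\[
(1051,-1049,451,-449,805,-809),\quad(271,-269,1111,-1109,805,-809)
\]
have $s=625$ and satisfy \eqref{eq:FS}, but their spaces are not homeomorphic.

(b) There are infinitely many pairs of Bazaikin spaces with $s=1$ that are homeomorphic but not diffeomorphic.
\end{theorem}

The spaces in (b) admit quasi-positive curvature, as do all Bazaikin spaces \cite{DS}. Florit and Ziller asked whether distinct \emph{positively curved} Bazaikin spaces are always topologically distinct. Our theorems make this a Diophantine question, which we do not settle.

Section \ref{sec:type} introduces the invariants and Section \ref{sec:outline} outlines the argument. Sections \ref{sec:bord} and \ref{sec:top} show that the invariants are complete. Sections \ref{sec:arith} and \ref{sec:comp} evaluate them on $\B_q$, and Section \ref{sec:proofs} proves the main theorems. Cohomology is integral unless stated otherwise.

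\section{The normal $5$-type and three invariants}\label{sec:type}

\begin{definition}
Let $s\ge1$ and $k$ be odd. A \emph{manifold of type $(s,k)$} is a closed, oriented, simply connected smooth $13$-manifold $M$ with a class $x\in H^2(M)$ such that $H^*(M)=\Z[x]/(sx^3)$ through degree $7$ and $p_1(M)=kx^2$. An equivalence is \emph{strict} if it preserves the orientation and $x$.
\end{definition}

Since $w_2^2\equiv p_1$, we have $w_2(M)\equiv x$. By duality, $H^8(M)=\Z_s$, $H^9(M)=H^{11}(M)=\Z$ and $H^{10}(M)=H^{12}(M)=0$. Once oriented, $\B_q$ has type $(s,-\sigma_2)$.

\subsection{The normal type}
We use the normal $5$-type of \cite[\S2]{FS}. Let $B\to\CP^\infty$ be the homotopy fibre of $sx^3\colon\CP^\infty\to K(\Z,6)$. It is a fibration with fibre $K=K(\Z,5)$. The Serre spectral sequence shows that $H^*(B)=\Z[x]/(sx^3)$ through degree $7$. It also shows that $H_7(B)$ is an extension of $\Z_s$ by a quotient of $H_7(K)=\Z_2$, and hence is cyclic.

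Let $L$ be the line bundle with $c_1(L)=x$. For a space or pair $X$ over $\CP^\infty$, let $\Omega_*(X)=\Omega^k_*(X)$ be the bordism groups of maps $M\to X$ with a string structure on $TM-kL$. These are the string bordism groups of the Thom spectrum of $-kL$ over $X$. Since $\CP^\infty/\CP^{j-1}$ is the Thom space of $jL$, passing to the zero set of a generic section of $jL$ gives an isomorphism
\begin{equation}\label{eq:smith}
\Omega^k_n(\CP^\infty,\CP^{j-1})\cong\Omega^{k-j}_{n-2j}(\CP^\infty).
\end{equation}

If $M$ has type $(s,k)$, then $x$ lifts to a map $M\to B$ that is an isomorphism on homology through degree $6$. The bundle $TM-kL$ is spin with $p_1=0$, and so it is string because $H^4(M)$ is torsion-free. Both choices are unique, since $H^1(M;\Z_2)=H^3(M)=H^5(M)=0$. We obtain a class $[M]\in\Omega_{13}(B)$ that depends only on the strict diffeomorphism type.

\begin{proposition}\label{prop:surgery}
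If $[M_0]=[M_1]$, then $M_0$ and $M_1$ are strictly diffeomorphic.
\end{proposition}

This is an instance of Kreck's modified surgery \cite{K}; compare \cite[Appendix A]{FS}. Appendix \ref{app:surgery} gives a direct proof.

\subsection{The invariants}
Put $z=2\sinh(x/2)$ and $v=z^2$. Regard $B\to\CP^\infty$ as an inclusion. There is a unique class $u\in H^6(\CP^\infty,B;\Q)$ mapping to $x^3$, and $su$ generates $H^6(\CP^\infty,B)$.

Let $W$ be a compact spin$^c$ $14$-manifold with $c_1=x$, together with a lift of $x|_{\partial W}$ to $B$. For $h\in\Q[v]$ set
\[
\Phi_W(h)=\tfrac12\bigl\langle u\,(z/x)^3\,h(v)\,\hat A(W),[W,\partial W]\bigr\rangle .
\]
This depends only on $h$ modulo $v^3$, and
\begin{equation}\label{eq:Phi}
\Phi_W(v)=\tfrac1{48}\langle ux^2(5x^2-p_1),[W,\partial W]\rangle,\quad
\Phi_W(v^2)=\tfrac12\langle ux^4,[W,\partial W]\rangle .
\end{equation}

Suppose that $W$ is closed and $h\in\Z[v]$. Then $z^3h$ is an integral combination of terms $e^{nx}-e^{-nx}$ with $n\in\frac12+\Z$. The number $\langle e^{nx}\hat A(W),[W]\rangle$ is an integer by the index theorem, and it is odd as a function of $n$. Hence $\Phi_W(h)\in\Z$.

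Now $\Omega_{13}^{\mathrm{Spin}^c}=0$ \cite{BG}. So for every closed spin$^c$ $13$-manifold $M$ with a lift of $c_1$ to $B$, we may choose $W$ with $\partial W=M$ and define
\[
S_j(M)=\Phi_W(v^{j-1})\in\Q/\Z,\qquad j=1,2,3.
\]
These are modelled on the invariants of Eells--Kuiper \cite{EK} and Kreck--Stolz \cite{KS}. They are invariant under spin$^c$ bordism over $B$, and so they define a homomorphism $S\colon\Omega_{13}(B)\to(\Q/\Z)^3$. For $M$ of type $(s,k)$, each $S_j$ changes sign when either the orientation or $x$ is reversed. Also $2sS_3=0$.

\begin{theorem}\label{thm:general}
Let $M$ and $M'$ have types $(s,k)$ and $(s,k')$. Put $d=2\gcd(s,7)$ and $\delta_j=S_j(M')-S_j(M)$.
\begin{enumerate}
\item[(a)] $M'$ is strictly diffeomorphic to $M\#\Sigma$ for some homotopy sphere $\Sigma$ if and only if $k'=k$ and $\delta_1=\delta_2=\delta_3=0$.
\item[(b)] $M'$ is strictly homeomorphic to $M$ if and only if $k'=k$ and $d\delta_1=\delta_2=\delta_3=0$.
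\item[(c)] $M'$ is strictly homotopy equivalent to $M$ if and only if $n=(k-k')/24$ is an integer and
\[
\delta_3=0,\qquad\delta_2=nS_3(M),\qquad2s\bigl(\delta_1-nS_2(M)\bigr)=0.
\]
\end{enumerate}
\end{theorem}

\section{Outline of the proof}\label{sec:outline}

\noindent\textbf{Step 1. The invariants detect bordism.}
Instead of computing $\Omega_{13}(B)$ directly, we place $B$ between $\CP^2$ and $\CP^\infty$. The group $\Omega_{14}(\CP^\infty,B)$ turns out to be torsion-free. It follows that the kernel of $S$ consists of homotopy spheres, which gives Theorem \ref{thm:general}(a).

\smallskip
\noindent\textbf{Step 2. Weaker equivalences.}
Smoothing theory and classical surgery show how far $S$ can vary within a homeomorphism type or a homotopy type. This gives (b) and (c).

\smallskip
\noindent\textbf{Step 3. Evaluation on $\B_q$.}
The space $\B_q$ bounds an orbifold disc bundle over a weighted projective space. The orbifold index theorem yields two closed formulas for $S_j(\B_q)$, one at the primes dividing $s$ and one at all other primes. Singular coboundaries were used to compute invariants in dimension $7$ by Kruggel \cite{Kru} and Goodman \cite{Go}.

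\smallskip
\noindent\textbf{Guide to the reader.}
Sections \ref{sec:arith} and \ref{sec:comp} can be read independently of Sections \ref{sec:bord} and \ref{sec:top}. The spectral sequence computations of \cite{FS} are not used.

\section{Detecting the bordism class}\label{sec:bord}

We use the following coefficient groups \cite{Gi,HR}.
\begin{itemize}
\item $\Omega_n^{\St}=0$ for $n=4,5,7,11$, and $\Omega_n^{\St}=\Z_2$ for $n=1,2,6$.
\item $\Omega_8^{\St}=\Z\,[Q]\oplus\Z_2\,\epsilon$. Here $Q$ is the $3$-connected almost parallelizable manifold with $\hat A(Q)=1$ and signature $-224$, and $\epsilon$ comes from $\pi_8^s$.
\item $\Omega_9^{\St}=\eta\cdot\Omega_8^{\St}\cong\Z_2^2$.
\item The $3$-primary part of $\Omega_{10}^{\St}$ is generated by $\beta_1$. The group $\Omega_{13}^{\St}\cong\Theta_{13}\cong\Z_3$ is generated by $\alpha_1\beta_1$.
\end{itemize}
We call the elements in the image of $\Omega_{13}^{\St}$ \emph{sphere classes}.

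\begin{theorem}\label{thm:kernel}
The kernel of $S\colon\Omega_{13}(B)\to(\Q/\Z)^3$ is the group of sphere classes. It is trivial if $3\nmid k$ and has order $3$ if $3\mid k$.
\end{theorem}

Fix a lift $\CP^2\to B$ of the inclusion, and let $I$ be the image of $\Omega_{13}(\CP^2)$ in $\Omega_{13}(B)$.

\begin{lemma}\label{lem:I}
On $I$ we have $2S_1=S_2=S_3=0$. The kernel of $S_1|_I$ is the group of sphere classes.
\end{lemma}

\begin{proof}
As $\Omega_{11}^{\St}=0$, the group $\Omega_{13}(\CP^1)$ consists of sphere classes. So $\Omega_{13}(\CP^2)$ modulo sphere classes injects into $\Omega_{13}(\CP^2,\CP^1)=\Omega_9^{\St}$.

Let $\theta\in\Omega_5(\CP^2)$ be the boundary of the top cell $D^6\to\CP^3$. It is represented by the Hopf map $S^5\to\CP^2$. Since $k$ is odd, the Thom class $U$ of $-kL$ satisfies $\Sq^2(x^2U)=x^3U$. Hence $\theta$ maps to $\eta\in\Omega_5(\CP^2,\CP^1)=\Omega_1^{\St}$. Therefore $\Omega_{13}(\CP^2)$ is generated by the sphere classes, $\epsilon\theta$ and $[Q]\theta$, and $2[Q]\theta$ is a sphere class.

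The element $\epsilon$ desuspends to $\pi_{13}(S^5)$ \cite{To}. Thus $\epsilon\theta$ is represented by a composite $S^{13}\to S^5\to\CP^2$. This becomes a sphere class in $\Omega_{13}(B)$, because $\pi_{13}(B)=0$.

The coboundary $Q\times D^6$ gives $S([Q]\theta)=(\frac12,0,0)$. Finally, $S$ vanishes on sphere classes, as they have coboundaries with $x=0$.
\end{proof}

\begin{lemma}\label{lem:bound}
If $\delta\in\Omega_{13}(B)$ and $S_2(\delta)=S_3(\delta)=0$, then
$\delta\in I+\partial\,\Omega_{14}(\CP^\infty,B)$.
\end{lemma}

\begin{proof}
Represent $\delta$ by $M=\partial W$ with $W$ spin$^c$. Then $TW-kL$ is spin. The obstruction $\lambda\in H^4(W,M)$ to extending the string structure from $M$ maps to $\frac12(p_1-kx^2)$. Let $V^4\subset W$ be the zero set of a generic section of $5L$. The obstruction to extending the string structure on $TV-(k-5)L$ from $\partial V$ to $V$ evaluates, by \eqref{eq:Phi}, to
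\[
\langle\lambda x^5,[W,M]\rangle=-24\Phi_W(v)-(k-5)\Phi_W(v^2)\in24\Z+(k-5)\Z .
\]
On a K3 surface with $x=0$ the corresponding number is $-24$. On $S^2\times S^2$ with $x^2=2$ it is $-(k-5)$. Taking connected sums, we make $V$ connected and the obstruction zero.

By \eqref{eq:smith}, $\delta$ therefore vanishes in $\Omega_{13}(\CP^\infty,\CP^4)$. Since $\Omega_5^{\St}=\Omega_7^{\St}=0$, we have
\begin{equation}\label{eq:42}
\Omega_{13}(\CP^4,\CP^2)=0 .
\end{equation}
So the image of $\delta$ in $\Omega_{13}(\CP^\infty)$ comes from $\Omega_{13}(\CP^2)$, and the claim follows by exactness.
\end{proof}

\begin{lemma}\label{lem:free}
An element $\omega\in\Omega_{14}(\CP^\infty,B)$ is determined by the rational numbers $\Phi_\omega(1)$ and $\Phi_\omega(v^2)$.
\end{lemma}

\begin{proof}
The skeleta of $\CP^\infty$ give a spectral sequence
\[
E^2_{i,j}=H_i\bigl(\CP^\infty;\widetilde\Omega^{\St}_{j-1}(K)\bigr)\Longrightarrow\Omega_{i+j}(\CP^\infty,B).
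\]
By Proposition \ref{prop:K}, its terms of total degree $14$ are torsion-free. Those of total degree $15$ are finite, since $K$ is rationally $S^5$. So the $E^\infty$-terms of total degree $14$ are subgroups of the $E^2$-terms, and $\Omega_{14}(\CP^\infty,B)$ is torsion-free.

Rationally, $H^*(\CP^\infty,B;\Q)=u\,\Q[x]$. Hence the group is detected by the numbers $ux^4$ and $u\,p_2(TW-kL)$. The first is $2\Phi_\omega(v^2)$, and the second occurs in $\Phi_\omega(1)$ with coefficient $-1/2880$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Suppose $S(\delta)=0$. By Lemma \ref{lem:bound}, $\delta=\delta_0+\partial\omega$ with $\delta_0\in I$. By Lemma \ref{lem:I}, the numbers $2\Phi_\omega(1)$, $\Phi_\omega(v)$ and $\Phi_\omega(v^2)$ are integers. Put $n=2\Phi_\omega(v^2)$. Then $n$ is even, and $(k-5)n=-48\Phi_\omega(v)$ is divisible by $48$.

A connected sum of copies of $\pm S^2\times S^2$ and $\pm$K3 therefore realizes $x^2=n$ and $p_1=(k-5)n$. It defines an element of $\Omega_4^{k-5}(\CP^\infty)\cong\Omega_{14}(\CP^\infty,\CP^4)$. By \eqref{eq:42}, this lifts to some $\omega'\in\Omega_{14}(\CP^\infty,\CP^2)$. We have $\Phi_{\omega'}(v^2)=\Phi_\omega(v^2)$, and $2\Phi_{\omega'}(1)\in\Z$ by Lemma \ref{lem:I}. Adding a multiple of $Q\times D^6$, we arrange that $\Phi_{\omega'}(1)=\Phi_\omega(1)$ as well.

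By Lemma \ref{lem:free}, $\omega$ is the image of $\omega'$. Hence $\delta\in I$, and $\delta$ is a sphere class by Lemma \ref{lem:I}.

For the second assertion, localize at $3$ and consider the Atiyah--Hirzebruch spectral sequence. Since $\mathcal P^1U=\pm kx^2U$, the differential $d^4\colon E_{4,10}\to E_{0,13}$ is multiplication by $\pm k\alpha_1$. If $3\nmid k$, it kills the sphere classes already in $\Omega_{13}(\CP^2)$.

If $3\mid k$, this differential vanishes. For $\Omega_*(\CP^\infty)$, the other possible differentials into $E_{0,13}$ start at $E_{2j,14-2j}$ with $j=1,3,7$. Complex conjugation induces a self-map of the Thom spectrum that acts on $H_{2j}$ by $\pm(-1)^j$, with a sign independent of $j$. So these differentials vanish too. Thus $\Theta_{13}$ injects into $\Omega_{13}(\CP^\infty)$, and hence into $\Omega_{13}(B)$.
\end{proof}

Theorem \ref{thm:general}(a) follows from Theorem \ref{thm:kernel} and Proposition \ref{prop:surgery}.

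\section{Homeomorphisms and homotopy equivalences}\label{sec:top}

Throughout this section $M$ has type $(s,k)$. We use these standard facts \cite{MM,Wa}.
\begin{itemize}
\item $\PL/O$ is $6$-connected and $\pi_7(\PL/O)=\Z_{28}$.
\item For $i=1,\dots,8$, the groups $\pi_i(G/O)$ are $0,\Z_2,0,\Z,0,\Z_2,0,\Z\oplus\Z_2$. The class $p_1$ maps $\pi_4(G/O)$ isomorphically onto $48\Z$.
\item $\pi_i(G/\PL)=\Z,0,\Z_2,0$ for $i\equiv0,1,2,3\pmod4$, $i>0$. The normal invariant $\nu_Q$ of $Q\to S^8$ generates $\pi_8(G/O)$ modulo torsion, and it maps to $28$ times a generator of $\pi_8(G/\PL)$.
\item Each class in $[M,G/O]$ is the normal invariant of a homotopy equivalence. Homotopy equivalences to $M$ with the same PL normal invariant differ, up to homotopy, by a PL homeomorphism.
\end{itemize}
A normal bordism over $M$ is a spin$^c$ bordism over $B$, so it preserves $S$.

\begin{lemma}\label{lem:inv}
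The integer $k$ and the classes $dS_1$, $S_2$, $S_3$ are invariant under strict homeomorphisms.
\end{lemma}

\begin{proof}
Since $H^3(M;\Z_2)=0$, a homeomorphism $M\to M'$ is isotopic to a PL homeomorphism \cite{KiS}. It preserves the rational class $p_1$. Use it to glue smooth spin$^c$ coboundaries into a closed PL manifold $Z=W\cup-W'$. As $H^1(M;\Z_2)=0$, we have $w_2(Z)\equiv x$.

Let $V^8$ and $V^4$ be PL zero sets of generic sections of $3L$ and $5L$ on $Z$. They are spin, and $\Phi_W-\Phi_{W'}$ takes the values
\[
\tfrac12\hat A(V^8),\qquad\tfrac12\hat A(V^4),\qquad\tfrac12\langle x^2,[V^4]\rangle
\]
on $1,v,v^2$. The manifold $V^4$ is smoothable, so the last two numbers are integers, by Rokhlin's theorem and the evenness of its intersection form.

The first smoothing obstruction of $Z$ lies in $H^8(Z;\Z_{28})$ and vanishes on $W$ and on $W'$. It therefore comes from $H^7(M;\Z_{28})\cong\Z_{\gcd(s,7)}$. It restricts to the only smoothing obstruction of $V^8$, because the normal bundle of $V^8$ is a vector bundle. So the connected sum of $\gcd(s,7)$ copies of each component of $V^8$ is smoothable. This gives $\gcd(s,7)\hat A(V^8)\in\Z$.
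\end{proof}

\begin{lemma}\label{lem:m}
For each $m\in\Z$ there is a manifold $M^{(m)}$ of type $(s,k)$, strictly homotopy equivalent to $M$, with
\[
S(M^{(m)})=S(M)+(m/2s,\,0,\,0).
\]
If $s\mid28m$, then $M^{(m)}$ is strictly homeomorphic to $M$.
\end{lemma}

\begin{proof}
Embed a sphere generating $\pi_5(M)\cong\pi_5(B)=\Z$. Its normal bundle is trivial since $\pi_4(\mathrm{SO}(8))=0$. Let $c\colon M\to S^8$ be the Pontryagin--Thom map, and let $M^{(m)}\to M$ be a homotopy equivalence with normal invariant $c^*(m\nu_Q)$.

Let $Q_m$ be the connected sum of $m$ copies of $Q$. The same normal invariant is obtained by replacing $S^5\times D^8\subset M$ with $S^5\times(Q_m\setminus D^8)$. The resulting manifold is bordant over $B$ to $M\sqcup(S^5\times Q_m)$. The generator of $\pi_6(\CP^\infty,B)$ pairs with $u$ to $\pm1/s$, and we orient the sphere so that the sign is $+$. The coboundary $D^6\times Q_m$ then gives the formula.

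We have $H^i(M;\pi_i(G/\PL))=0$ for $i>8$. So a map from $M$ to the $7$-connected cover of $G/\PL$ is null-homotopic once its class in $H^8(M)=\Z_s$ vanishes. For $c^*(m\nu_Q)$ this class is a multiple of $28m$.
\end{proof}

\begin{lemma}\label{lem:n}
For each $n\in\Z$ there is a manifold $M_n$ of type $(s,k-24n)$, strictly homotopy equivalent to $M$, whose invariants are
\[
\Bigl(S_1+nS_2+\tbinom n2S_3,\ S_2+nS_3,\ S_3\Bigr)(M).
\]
\end{lemma}

\begin{proof}
The fibre map $L^2\oplus L^3\to L\oplus L^6$ given by $(a,b)\mapsto(\bar ab,\,a^3+b^2)$ is proper of degree one; this construction is due to Meyerhoff and Petrie \cite{MP}. So $\zeta=L^2+L^3-L-L^6$ is fibre homotopically trivial. One computes
\[
p_1(\zeta)=-24x^2,\qquad\hat A(\zeta)=\cosh(3x/2)/\cosh(x/2)=1+v .
\]
Let $W$ be a spin$^c$ coboundary of $M$. We obtain a degree one normal map of pairs $W'\to W$ such that $TW'$ is stably the pullback of $TW+n\zeta$. After surgery on the boundary, $M_n=\partial W'\to M$ is a homotopy equivalence. Now $\Phi_{W'}(h)=\Phi_W((1+v)^nh)$.
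\end{proof}

\begin{lemma}\label{lem:all}
Let $M'$ have type $(s,k')$ and be strictly homotopy equivalent to $M$. Then $24\mid k-k'$. If $k=k'$, then $M'$ is strictly homeomorphic to some $M^{(m)}$.
\end{lemma}

\begin{proof}
Let $\nu\in[M,G/O]$ be the normal invariant, and choose a map $\CP^2\to M$ preserving $x$. The exact sequence $\pi_4(G/O)\to[\CP^2,G/O]\to\Z_2$ and the bundle $\zeta$ show that $p_1$ maps $[\CP^2,G/O]$ isomorphically onto $24\Z$. This proves the first claim.

If $k=k'$, then $\nu$ is trivial on $\CP^2$. Since $H^6(M;\Z_2)=0$, it lifts to the $7$-connected cover of $G/O$. As $c^*$ is onto $H^8(M)$ and $s$ is odd, the class of the lift in $H^8(M;\pi_8(G/O))$ is that of some $c^*(m\nu_Q)$. By the last paragraph of the proof of Lemma \ref{lem:m}, $\nu$ and $c^*(m\nu_Q)$ agree in $[M,G/\PL]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b), (c)]
Necessity in (b) is Lemma \ref{lem:inv}. Conversely, take $m\in(s/\gcd(s,7))\Z$ with $m/2s=\delta_1$. By (a), $M'$ is strictly diffeomorphic to $M^{(m)}\#\Sigma$ for some $\Sigma$. By Lemma \ref{lem:m}, this is strictly homeomorphic to $M$.

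Since $2sS_3=0$, the conditions in (c) say that $M'$ has the same type and invariants as some $(M_n)^{(m)}$. They are sufficient by (a). They are necessary by Lemma \ref{lem:all} applied to $M_n$, together with Lemma \ref{lem:inv} and $d\mid2s$.
\end{proof}

\section{Arithmetic of Bazaikin tuples}\label{sec:arith}

Put
\[
f_q(t)=\prod_i(t-q_i)=t^6+\sigma_2t^4-\sigma_3t^3+\sigma_4t^2-\sigma_5t+\sigma_6 .
\]
If $\Delta\sigma_2=\Delta\sigma_3=0$, then
\begin{equation}\label{eq:Df}
f_q-f_{q'}=\Delta\sigma_4\,t^2-\Delta\sigma_5\,t+\Delta\sigma_6 .
\end{equation}
For a tuple $q=(a_1\pm b_1,a_2\pm b_2,a_3\pm b_3)$ with $a_1+a_2+a_3=0$, we have
\begin{equation}\label{eq:ab}
\sigma_2=-\sum(a_i^2+b_i^2),\qquad\sigma_3=2a_1a_2a_3+2\sum a_ib_i^2 .
\end{equation}

\begin{lemma}\label{lem:tuple}
Six odd integers with sum zero form a Bazaikin tuple if and only if $\sigma_3/8$ is odd and none of its prime factors divides a sum $q_i+q_j$ with $i\ne j$.
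\end{lemma}

\begin{proof}
For a Bazaikin tuple, $\sigma_3/8$ is odd \cite[Corollary 3.2]{FL}. If a prime $p$ divides $q_4+q_5$, then $\sigma_3\equiv-(q_0+q_1)(q_0+q_2)(q_1+q_2)\pmod p$. So an odd $p$ cannot also divide $\sigma_3$.

Conversely, suppose that a prime $p$ divides $a_1$ and $a_2$ in \eqref{eq:ab}, and hence $a_3$. If $p$ is odd, it divides $\sigma_3$. If $p=2$, the $b_i$ are odd and $16\mid\sigma_3$.
\end{proof}

\begin{lemma}\label{lem:5}
Let $q$ be a Bazaikin tuple with $5\mid s$. Then $q\equiv(a,a,a,a,a,0)$ modulo $5$ up to order, where $a\equiv\sigma_5\not\equiv0$, and $\sigma_2\equiv\sigma_4\equiv0\pmod5$. If $q'$ is a Bazaikin tuple with $\Delta\sigma_2=\Delta\sigma_3=0$ and $5\mid\Delta\sigma_5$, then
\[
\Delta\sigma_5\equiv2\sigma_5\Delta\sigma_4\pmod{625}.
\]
\end{lemma}

\begin{proof}
The pattern was observed in \cite[\S3]{FL}. By Lemma \ref{lem:tuple}, at most one entry is $0$ modulo $5$. The others are $m_1$ copies of some $a_1=\pm1$ and $m_2$ copies of some $a_2=\pm2$. The vanishing of $\sum q_i$ and $\sum q_i^3$ gives $m_1a_1\pm m_2a_2\equiv0$. So $5$ divides $m_1$ and $m_2$, and $f_q\equiv t^6-at$.

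Five roots of $f_q$, and five of $f_{q'}$, are congruent to $\sigma_5$ modulo $5$. So the derivatives of both polynomials at $\sigma_5$ are divisible by $5^4$. Now apply \eqref{eq:Df}.
\end{proof}

The first assertion of the next lemma also follows from \cite[\S10.2]{FS}.

\begin{lemma}\label{lem:23}
Let $q,q'$ be Bazaikin tuples with $\Delta\sigma_2=\Delta\sigma_3=0$. Then $2^9\cdot3^2$ divides $\Delta\sigma_5$. Moreover, $2^{10}\mid\Delta\sigma_5$ if and only if $q\equiv q'\pmod8$ after reordering.
\end{lemma}

\begin{proof}
\emph{The prime $3$.} By \cite[Corollary 3.2]{FL}, the reduction of $q$ is one of
\[
(\rho,\rho,\rho,\rho,\rho,\rho),\quad(0,0,0,-\rho,-\rho,-\rho),\quad(0,\rho,\rho,\rho,\rho,-\rho),\qquad\rho=\pm1 .
\]
The corresponding values of $(\sigma_2,\sigma_3)$ modulo $3$ are $(0,-\rho)$, $(0,-\rho)$ and $(-1,\rho)$. The sum $\sum(q_i-\rho)^3$ depends only on $\rho,\sigma_2,\sigma_3$. Modulo $27$ it is $0$ in the first case and $-18\rho$ in the second, because $y^3\equiv3y\mp2\pmod{27}$ for $y\equiv\pm1\pmod3$. So $q$ and $q'$ have the same reduction.

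In the second case $9\mid\sigma_5$. In the other two, $\rho$ is a root of multiplicity at least four modulo $3$. The first two derivatives of \eqref{eq:Df} at $\rho$ then vanish modulo $9$, which gives $9\mid\Delta\sigma_5$.

\emph{The prime $2$.} By the proof of the same corollary, $q\equiv\pm(-1,1,1,1,1,1)$ modulo $4$ up to order. Take the sign $+$ and write $q_i=1+4y_i$ for $1\le i\le5$. Let $\tau_j$ be the elementary symmetric functions of the $y_i$, and put $\lambda=3+2\tau_1$. Then
\begin{align*}
f_q(1+t)={}&t^6+6t^5+8(2\tau_2-\lambda\tau_1)t^4+32(\lambda\tau_2-2\tau_3)t^3\\
&+128(2\tau_4-\lambda\tau_3)t^2+512(\lambda\tau_4-2\tau_5)t-2048\lambda\tau_5 .
\end{align*}
This gives $\sigma_3\equiv-8\pmod{32}$, so $\sigma_3$ determines the sign. Negating both tuples if necessary, we may assume that the sign is $+$ for both. Comparison with \eqref{eq:Df} yields
\begin{gather}
2\Delta\tau_2=(3+2\tau_1+2\tau_1')\Delta\tau_1,\qquad\Delta(\lambda\tau_2)=2\Delta\tau_3,\label{eq:tau}\\
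\Delta\sigma_5\equiv-256\,\Delta(\lambda\tau_3)\pmod{1024}.\notag
\end{gather}
By \eqref{eq:tau}, $\Delta\tau_2$ is even, so $4\mid\Delta\tau_1$ and $8\mid\Delta\lambda$. Let $m$ be the number of odd $y_i$. Since $\tau_j\equiv\binom mj\pmod2$, we get $4\mid\Delta m$ and then $2\mid\Delta\tau_3$. Using \eqref{eq:tau} again, $4\mid\Delta\tau_2$ and $8\mid\Delta\tau_1$.

Let $l$ be the number of $y_i\equiv2\pmod4$. Then
\begin{align*}
\tau_1^2-2\tau_2&=\textstyle\sum y_i^2\equiv m+4l\pmod8,\\
\tau_1^3-3\tau_1\tau_2+3\tau_3-\tau_1&=\textstyle\sum(y_i^3-y_i)\equiv2l\pmod4 .
\end{align*}
So $\Delta m\equiv4\Delta l\pmod8$ and $\Delta\tau_3\equiv2\Delta l\pmod4$. Consequently
\[
\Delta\sigma_5\equiv128\,\Delta m\pmod{1024},\qquad\Delta m\in\{0,\pm4\}.
\]
Finally, $\Delta m=0$ exactly when $q\equiv q'\pmod8$ up to order.
\end{proof}

\section{The invariants of a Bazaikin space}\label{sec:comp}

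An element of $\Q/\Z$ is determined by its images in the groups $\Q/\Z_{(p)}$. Put
\[
\kappa=11\sigma_2^2+60\sigma_2+78+\sigma_4 .
\]

\begin{theorem}\label{thm:formula}
$\B_q$ has an orientation for which the following congruences hold modulo $\Z_{(p)}$. If $p\nmid s$, then
\begin{equation}\label{eq:away}
S_1\equiv\frac{30+13\sigma_2}{5760\,s^2}-\frac{\sigma_5}{9216\,s^3},\qquad
S_2\equiv\frac1{24s^2},\qquad S_3\equiv0 .
\end{equation}
If $p\mid s$, then $p\nmid\sigma_5$ and
\begin{equation}\label{eq:at}
S_1\equiv\frac{\kappa}{720\,s\sigma_5},\qquad
S_2\equiv\frac{5+\sigma_2}{24}\cdot\frac{16}{s\sigma_5},\qquad S_3\equiv\frac{16}{s\sigma_5}.
\end{equation}
\end{theorem}

\subsection{An orbifold coboundary}
Put $r_i=q_i/2$ and $e_j=\sigma_j/2^j$, so that $e_3=s$. Put $w_i=r_0+r_i$ for $1\le i\le5$, and $\Pi=w_1\cdots w_5$. Evaluating $\prod_i(t+r_i)$ at $t=\pm r_0$ gives
\begin{equation}\label{eq:Pi}
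\Pi=e_5+r_0^2s=(\sigma_5+8q_0^2s)/32 .
\end{equation}
The $|q_i|$ are not all equal, since $\sigma_3\ne0$. So we may reorder $q$ to make $\Pi\ne0$. By Lemma \ref{lem:tuple}, $\gcd(\Pi,s)=1$. In particular $\gcd(\sigma_5,s)=1$.

Identify $P=\SU(6)/\Sp(3)$ with the space of skew-symmetric unitary matrices of Pfaffian $1$. The circle $T$ acts freely on $P$ by $A_{ij}\mapsto t^{r_i+r_j}A_{ij}$, with quotient $\B_q$. Let $\widetilde T$ be the double cover of $T$. For $n\in\frac12\Z$, let $L^n$ be the equivariant line bundle given by the character $t^n$.

The $0$th column defines an equivariant map $P\to S^9\subset\mathbb C^5$, where $T$ acts on $S^9$ with weights $w_i$. This is the bundle $\SU(5)/\Sp(2)\to\SU(5)/\SU(4)$. Let $F\to S^9$ be the $\widetilde T$-equivariant $\SU(4)$-bundle with fibres $F_y=y^\perp$. It satisfies
\[
F\oplus L^{-r_0}\cong L^{r_1}\oplus\dots\oplus L^{r_5}.
\]
Since $\SU(4)=\mathrm{Spin}(6)$ and $\Sp(2)=\mathrm{Spin}(5)$, the space $P$ is the sphere bundle of a $T$-equivariant real $6$-plane bundle $E$ with half-spin bundles $F$ and $F^*$. Let $N$ be the disc bundle of $E$, and let $Y=S^9/T$.

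The rational cohomology of the orbifold $Y$ is $\Q[x]/(x^5)$. Orient $Y$ by $\int_Yx^4=1/\Pi$. From $c(F)=\prod_{i=0}^5(1+r_ix)/(1-r_0^2x^2)$ we read off the coefficients of the Chern classes of $F$:
\[
c_2=e_2+r_0^2,\qquad c_3=s,\qquad c_4=e_4+r_0^2e_2+r_0^4 .
\]
Orient $E$ so that $\ch(F-F^*)=e(E)/\hat A(E)$. Then $e(E)=sx^3$, $p_1(E)=-2c_2x^2$ and $p_2(E)=(c_2^2-4c_4)x^4$. Orient $\B_q$ as the boundary of $N/T$.

The tangent bundle of $N/T$ is stably $E\oplus\bigoplus L^{w_i}$. Newton's identities give
\begin{align*}
\textstyle\sum w_i^2&=2r_0^2-2e_2,\\
\textstyle\sum w_i^4&=2e_2^2-4e_4-12r_0^2e_2+12r_0s-10r_0^4 .
\end{align*}
Adding the contributions $-2c_2$ and $2c_2^2+8c_4$ of $E$, we obtain
\begin{equation}\label{eq:Ahat}
\hat A(N/T)=\exp\Bigl(\frac{\sigma_2}{24}x^2+\frac{\mu}{2880}x^4\Bigr),\qquad
\mu=\frac{\sigma_2^2+\sigma_4}4+6q_0s .
\end{equation}

Define $\Phi_N$ by the formula for $\Phi_W$, using the orbifold $N/T$. The lift $u$ of $x^3$ is now $1/s$ times the Thom class of $E$. Put
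\[
D=\prod_{i=1}^52\sinh(w_ix/2),\qquad
G=\frac{sx^3}{\hat A(E)}=sx^3\Bigl(1-\frac{c_2}{12}x^2+\frac{c_2^2-c_4}{360}x^4\Bigr).
\]
Only the displayed terms of $G$ matter below. With residues taken at $x=0$,
\begin{equation}\label{eq:res}
\Phi_N(h)=\frac12\Res\frac{z^3h}{DG},\qquad
\int_Y\hat A(Y)\,h=\Res\frac hD,\qquad
\frac1{DG}=\frac{\hat A(N/T)}{s\Pi x^8}.
\end{equation}

\subsection{Two congruences}
Let $W$ be a smooth spin$^c$ coboundary of $\B_q$, and let $N_0\to W$ be the circle bundle of $L$. Then $Z=N\cup_P-N_0$ is a closed spin $T$-manifold with finite stabilizers. For $t\ne1$, the fixed set $Z^t$ lies in $S^9$, and it is empty unless $t^\Pi=1$. The kernel of $\widetilde T\to T$ acts trivially on the spinors of $S^9$, because $\sum w_i$ is even. It acts by $-1$ on those of $Z$.

For an equivariant virtual bundle $\xi$ on which this kernel acts as it does on spinors, let $\ind\xi\in\Z$ be the index of the twisted Dirac operator on the quotient orbifold. We use three of its properties \cite{At,Ka}.
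\begin{enumerate}
\item[(I1)] $\ind_Z\xi=\int_{Z/T}\hat A\ch\xi+\sum_{t\ne1}I_t$. Here $I_t$ is the integral over $Z^t/T$ of a class independent of $\xi$ times the $t$-twisted Chern character of $\xi|_{Z^t}$.
\item[(I2)] The index commutes with the direct image under an equivariant embedding with spin normal bundle.
\item[(I3)] $\ind\xi^*=\ind\xi$ on a quotient of dimension $8$, and $\ind\xi^*=-\ind\xi$ on one of dimension $14$. This comes from the real structure on spinors.
\end{enumerate}
Identify $z$ with $L^{1/2}-L^{-1/2}$ and $v$ with $L+L^{-1}-2$. By (I3), $\ind_Z(z^3h)$ is even for every $h\in\Z[v]$.

\begin{lemma}\label{lem:atp}
If $p\mid s$, then $\Phi_W(h)\equiv\Phi_N(h)$ modulo $\Z_{(p)}$ for all $h\in\Z[v]$.
\end{lemma}

\begin{proof}
Consider $\psi=\bigl((L^{\Pi}+L^{-\Pi}-2)/v\bigr)^3\in\Z[v]$. As a Laurent polynomial in $L$, it vanishes to order $6$ at each nontrivial $|\Pi|$th root of unity. Since $x^6=0$ on $Y$, all terms $I_t$ vanish for $\xi=z^3\psi h$. Hence
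\[
\Phi_N(\psi h)-\Phi_W(\psi h)=\tfrac12\ind_Z(z^3\psi h)\in\Z .
\]
The constant term of $\psi$ is $\Pi^6$, so $\psi$ is a unit in $\Z_{(p)}[v]/(v^3)$.
\end{proof}

On $N$, the class $F-F^*$ equals $g=\sum_{i=0}^5(L^{r_i}-L^{-r_i})$. We also write $g$ for its Chern character
\[
g=sx^3+\frac{e_5-e_2s}{12}x^5+\frac{e_2^2s-e_4s-e_2e_5}{360}x^7+\cdots .
\]
Each $L^{r_i}-L^{-r_i}$ lies in $z\Z[v]$. So $g=z^3g_0$ with $g_0\in\Z[v]$ and $g_0(0)=s$. By \eqref{eq:Pi},
\begin{equation}\label{eq:gG}
g-G=\frac{\Pi x^5}{12}\Bigl(1-\frac{e_2}{30}x^2+\cdots\Bigr).
\end{equation}

\begin{lemma}\label{lem:awayp}
For all $h\in\Z[v]$,
\[
\Phi_W(g_0h)\equiv\frac12\Res\frac{(g-G)h}{DG}\pmod\Z .
\]
\end{lemma}

\begin{proof}
Let $\tau\in K_{\widetilde T}(Z)$ be the Thom class of $E$, extended by zero. The class $(g-\tau)h$ vanishes on $N$, so its index is just the first term of (I1). With (I2) this gives
\[
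\ind_Z(gh)-\ind_{S^9}(h)=2\Phi_N(g_0h)-2\Phi_W(g_0h)-\int_Y\hat A(Y)\,h .
\]
By \eqref{eq:res}, it remains to see that both indices on the left are even. We know this for the first.

For the second, $h$ is an integral combination of $1$ and of terms $L^n+L^{-n}$. The latter have even index by (I3). Up to sign, $\ind_{S^9}(1)$ is the holomorphic Euler characteristic of $\mathcal O(-\frac12\sum|w_i|)$ on the weighted projective orbifold with weights $|w_i|$. It vanishes, since $\mathcal O(n)$ has no cohomology for $-\sum|w_i|<n<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $p\nmid s$. Choose $h\in\Z_{(p)}[v]$ with $g_0h\equiv v^{j-1}$ modulo $v^3$. By Lemma \ref{lem:awayp} and \eqref{eq:Ahat}--\eqref{eq:gG},
\begin{align*}
S_j&\equiv\frac12\Res\frac{z^{2j+1}(g-G)}{g\,DG}\\
&=\Res\frac{z^{2j+1}}{24s^2x^6}
\Bigl(1+\Bigl(-\frac{e_2}{30}+\frac{e_2}6-\frac{e_5-e_2s}{12s}\Bigr)x^2+\cdots\Bigr).
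\end{align*}
Since $z^3=x^3(1+x^2/8+\cdots)$, this is \eqref{eq:away}.

Let $p\mid s$, so that $p\ge5$. We have $(z/x)^3=\exp(x^2/8-x^4/960+\cdots)$. Formulas \eqref{eq:Ahat} and \eqref{eq:res} then give $\Phi_N(v^2)=1/(2s\Pi)$, $\Phi_N(v)=\frac{5+\sigma_2}{24}\Phi_N(v^2)$, and
\[
\Phi_N(1)=\frac1{2s\Pi}\Bigl(\frac{(\sigma_2+3)^2}{1152}+\frac{\mu-3}{2880}\Bigr)
=\frac{\kappa+24q_0s}{720\,s\,(\sigma_5+8q_0^2s)} .
\]
By Lemma \ref{lem:atp} and \eqref{eq:Pi}, the formulas for $S_2$ and $S_3$ follow. For $S_1$, note that
\[
\Phi_N(1)-\frac\kappa{720\,s\sigma_5}=\frac{q_0(3\sigma_5-\kappa q_0)}{90\,\sigma_5(\sigma_5+8q_0^2s)} .
\]
This lies in $\Z_{(p)}$ for $p\ge7$. For $p=5$, Lemma \ref{lem:5} gives $\kappa\equiv3$ and $q_0\equiv0$ or $\sigma_5$ modulo $5$. So the numerator is divisible by $5$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Orient each $\B_q$ as in Theorem \ref{thm:formula}. At the prime $3$ we have $S_3=0$ and $2S_2\ne0$. By Theorem \ref{thm:general}(c), a homotopy equivalence of Bazaikin spaces therefore preserves $x$ if and only if it preserves the orientation.

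For $M$ of type $(s,k)$, let $\overline M$ be obtained by reversing both the orientation and $x$. Then $S(\overline M)=S(M)$. Complex conjugation on $P$ induces a diffeomorphism of $\B_q$ that reverses $x$. Hence
\begin{equation}\label{eq:bar}
\overline{\B_q}\ \text{is strictly diffeomorphic to}\ \B_q .
\end{equation}
So every equivalence between Bazaikin spaces can be made strict.

The symmetry \eqref{eq:bar} also removes the homotopy sphere in Theorem \ref{thm:general}(a). Suppose $\B_{q'}\cong\B_q\#\Sigma$ strictly. Applying the bar gives $\B_q\#\Sigma\cong\B_q\#(-\Sigma)$. As $3\Sigma=0$, adding $-\Sigma$ to both sides gives $\B_q\cong\B_q\#\Sigma\cong\B_{q'}$. Shen and Su \cite[\S7]{SS} likewise remove a homotopy sphere of odd order in their classification of linear circle quotients of products of spheres.

Below, $\delta_j=S_j(\B_{q'})-S_j(\B_q)$.

\begin{proof}[Proof of Theorems \ref{thm:top} and \ref{thm:diff}]
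The conditions $\Delta\sigma_2=\Delta\sigma_3=0$ are necessary, so we assume them. The spaces are diffeomorphic exactly when all $\delta_j$ vanish. They are homeomorphic exactly when $d\delta_1$, $\delta_2$ and $\delta_3$ vanish. We test this at each prime $p$.

If $p\nmid s$, then \eqref{eq:away} gives $\delta_2\equiv\delta_3\equiv0$ and $\delta_1\equiv\Delta\sigma_5/(2^{10}3^2s^3)$. By Lemma \ref{lem:23}, $2\delta_1\equiv0$ always holds. At $p=2$, we have $\delta_1\equiv0$ exactly when $q\equiv q'\pmod8$ up to order.

Now let $p^e$ be the exact power of $p$ in $s$, with $e\ge1$. By \eqref{eq:at}, $\delta_2\equiv\delta_3\equiv0$ exactly when $p^e\mid\Delta\sigma_5$. Assume this. We have
\[
\delta_1\equiv\frac{\kappa(q)\Delta\sigma_5-\sigma_5(q)\Delta\sigma_4}{720\,s\,\sigma_5(q)\sigma_5(q')} .
\]
For $p\ge7$, $\delta_1\equiv0$ means $p^e\mid\Delta\sigma_4$, and $d\delta_1\equiv0$ means $p^e\mid7\Delta\sigma_4$. For $p=5$ we have $\kappa\equiv3\pmod5$, so both conditions are equivalent to \eqref{eq:five}. That congruence implies $5^e\mid\Delta\sigma_4$, and by Lemma \ref{lem:5} it is automatic when $e\le3$.
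\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:htpy}]
We may assume that $\Delta\sigma_3=0$ and that $n=-\Delta\sigma_2/24$ is an integer. We test the remaining conditions of Theorem \ref{thm:general}(c).

At the primes dividing $s$, the condition $\delta_3=0$ says that $s\mid\Delta\sigma_5$. The other two conditions then follow from \eqref{eq:at}. At $p=5$ this uses $\kappa(q)\equiv\kappa(q')\equiv3\pmod5$.

At $p\nmid s$, the conditions on $\delta_2$ and $\delta_3$ always hold, and
\[
2s\bigl(\delta_1-nS_2\bigr)\equiv\frac{5\Delta\sigma_5-3\sigma_3\Delta\sigma_2}{2^9\cdot3^2\cdot5\cdot s^2}.
\]
The primes $2$ and $3$ give the last congruence of the theorem. If $5\nmid s$, the prime $5$ gives $5\mid\Delta\sigma_2$. If $5\mid s$, this divisibility holds by Lemma \ref{lem:5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\mathcal M$ be the set of strict diffeomorphism classes of manifolds that are strictly homeomorphic to $\B_q$. By Lemmas \ref{lem:inv} and \ref{lem:m}, $S$ takes exactly $d$ values on $\mathcal M$. By Theorem \ref{thm:kernel} and Proposition \ref{prop:surgery}, each fibre of $S$ is a $\Theta_{13}$-orbit. It has one element if $3\nmid\sigma_2$ and three if $3\mid\sigma_2$.

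By \eqref{eq:bar}, the involution $M\mapsto\overline M$ acts on $\mathcal M$ and preserves the fibres. Since $2S_2\ne0$, its orbits are exactly the diffeomorphism types. It sends $M\#\Sigma$ to $\overline M\#(-\Sigma)$, so it has two orbits on each fibre with three elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(a) In the notation of \eqref{eq:ab}, both tuples have $(a_1,a_2,a_3)=(1,1,-2)$ and $b_3=807$. The pairs $(b_1,b_2)$ are $(1050,450)$ and $(270,1110)$, and both have $b_1^2+b_2^2=1305000$. So $\Delta\sigma_2=0$ and $s=625$ for both. Each tuple is $(1,1,1,1,0,1)$ modulo $5$, and so it is a Bazaikin tuple by Lemma \ref{lem:tuple}. Moreover
\[
f_q-f_{q'}=C\bigl((t+2)^2-807^2\bigr),\qquad C=\Delta(b_1^2b_2^2)=172800\cdot772200 .
\]
Thus $\Delta\sigma_4=C$ and $\Delta\sigma_5=-4C$, where $5^4\mid C$ and $5^5\nmid C$. So \eqref{eq:FS} holds. As $\sigma_5\equiv1\pmod5$, the congruence \eqref{eq:five} would require $5^5\mid6C$, which is false.

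(b) The equation
\begin{equation}\label{eq:pell}
887X^2-1307Y^2=1
\end{equation}
has infinitely many integer solutions, by a classical argument of Legendre. Both coefficients are primes congruent to $3$ modulo $4$. In the least positive solution of $a^2-887\cdot1307\,b^2=1$, the integer $a$ is odd. So $(a+1)/2=d_1X^2$ and $(a-1)/2=d_2Y^2$ with $d_1d_2=887\cdot1307$. Minimality excludes $d_1=1$. The cases with $1307\mid d_1$ are excluded because $-1$ and $1307$ are not squares modulo $887$. Hence $d_1=887$, and multiplying by units gives infinitely many solutions. Reducing \eqref{eq:pell} modulo $8$ shows that $X\equiv2\pmod4$ and $Y$ is odd.

For $\varepsilon=\pm1$, define $q^\varepsilon$ by $(a_1,a_2,a_3)=(1,-3,2)$ and
\[
(b_1,b_2,b_3)=(6Y-25\varepsilon X,\ 30Y+\varepsilon X,\ 5Y+24\varepsilon X).
\]
All six entries are odd, and
\[
b_1^2-3b_2^2+2b_3^2=2(887X^2-1307Y^2)=2,\qquad\sum b_i^2=1202X^2+961Y^2 .
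\]
By \eqref{eq:ab}, both tuples have $\sigma_3=-8$, and they have the same $\sigma_2$. By Lemma \ref{lem:tuple} and Theorem \ref{thm:top}, their negatives are Bazaikin tuples with $s=1$ that define homeomorphic spaces.

Modulo $8$, the pair $(b_1,b_2)$ is $(4,0)$ for one value of $\varepsilon$ and $(0,4)$ for the other, while $b_3\equiv5Y$ for both. So the two tuples reduce to
\[
(5,5,5,5,\,2+5Y,\,2-5Y)\qquad\text{and}\qquad(1,1,1,1,\,2+5Y,\,2-5Y).
\]
By Theorem \ref{thm:diff}, the spaces are not diffeomorphic. As $\sigma_2$ is unbounded, infinitely many homeomorphism types occur.
\end{proof}

\appendix

\section{The surgery obstruction}\label{app:surgery}

\begin{proof}[Proof of Proposition \ref{prop:surgery}]
Put $\mathcal X=B\times B\St$, and let $W\to\mathcal X$ be a bordism from $M_0$ to $M_1$. After surgery below the middle dimension \cite[Proposition 4]{K}, this map is $7$-connected. Then $H_i(W,M_j)=0$ for $i\le6$. By duality, $H_*(W,M_j)$ is free and concentrated in degree $7$. Since $H_6(M_j)=0$ and $H_7(M_j)$ is finite, both relative groups equal $A=H_7(W)/\text{torsion}$. The intersection form $\lambda$ on $A$ is unimodular and alternating.

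The Hurewicz map $\pi_8(\mathcal X,W)\to H_8(\mathcal X,W)$ is an isomorphism. So every class in the kernel of $H_7(W)\to H_7(\mathcal X)=H_7(B)$ is spherical. Hence every element of the kernel of
\[
\psi\colon A\longrightarrow H_7(B)/\operatorname{im}H_7(M_0)
\]
has a spherical representative. The target of $\psi$ is cyclic, so $\psi$ is the reduction of $\lambda(a,-)$ for some $a\in A$. Choose a Lagrangian direct summand $\Lambda\subset A$ containing $a$. Then $\psi(\Lambda)=0$.

By the Whitney trick, a basis of $\Lambda$ is represented by disjoint embedded $7$-spheres. Their normal bundles are trivial, since $\pi_6(\mathrm{SO}(7))=0$. Let $W_0$ be the complement of open tubular neighbourhoods, and let $W'$ be the result of the surgeries.

Intersection with the spheres maps $A$ onto $H_7(W,W_0)$, with kernel $\Lambda$. So $H_i(W_0,M_j)=0$ for $i\le6$, and $H_7(W_0,M_j)=\Lambda$ is generated by parallel copies of the spheres. The surgeries kill these. Therefore $H_i(W',M_j)=0$ for $i\le7$, and then for all $i$ by duality.

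Thus $W'$ is a simply connected oriented $h$-cobordism over which $x$ extends. The $h$-cobordism theorem completes the proof.
\end{proof}

\section{String bordism of $K(\Z,5)$}

\begin{proposition}\label{prop:K}
For odd $n\le13$, the group $\widetilde\Omega_n^{\St}(K(\Z,5))$ is torsion-free.
\end{proposition}

\begin{proof}
Let $X=\Sigma^5H\Z$, and let $F$ be the fibre of $\Sigma^\infty K(\Z,5)\to X$. The Goodwillie tower of $\Sigma^\infty\Omega^\infty$ has layers $D_rX=(X^{\wedge r})_{h\Sigma_r}$, which are $(5r-1)$-connected, and it converges for this $X$ \cite{Ku}. So $F$ is $9$-connected and $\pi_nF=\pi_nD_2X$ for $n\le13$. The unit of $M\St$ is $7$-connected, so in this range $\Omega^{\St}_n(F)=\pi_nF$. We obtain exact sequences
\[
\pi_nD_2X\longrightarrow\widetilde\Omega^{\St}_n(K(\Z,5))\longrightarrow H_{n-5}(M\St).
\]
The group on the right is $\Z$ for $n=5,13$, and $0$ for all other $n\le13$. It therefore suffices to prove $\pi_{11}D_2X=\pi_{13}D_2X=0$. Away from $2$, these groups are retracts of $H_1(H\Z)$ and $H_3(H\Z)$, which vanish.

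At $2$ we use the Adams spectral sequence. Let $\iota$ be the bottom class of $X$. Write $P$ for the external square, $[a,b]$ for the transfer of $a\otimes b$, and $e$ for the generator of $H^1(B\Sigma_2;\Z_2)$. Recall from \cite{Mi} that $e[a,b]=0$ and
\[
\Sq(Pa)=\sum_j(1+e)^{|a|-j}P(\Sq^ja)+\sum_{i<j}[\Sq^ia,\Sq^ja].
\]
Put $g=P\iota$ and $g'=e^2g$. The mod $2$ cohomology of $D_2X$ has the following bases.
\[
\begin{array}{c|l}
10&g\\
11&eg=\Sq^1g\\
12&g',\quad[\iota,\Sq^2\iota]=\Sq^2g\\
13&e^3g=\Sq^2\Sq^1g=\Sq^1g',\quad[\iota,\Sq^3\iota]=\Sq^3g\\
14&e^4g=\Sq^2g',\quad P(\Sq^2\iota),\quad[\iota,\Sq^4\iota]
\end{array}
\]
Also $\Sq^4g=e^4g+P(\Sq^2\iota)+[\iota,\Sq^4\iota]$.

So through degree $14$, a minimal free resolution starts with one generator in each of the degrees $10$, $12$ and $14$. In this range the relations are spanned by $r=\Sq^2\Sq^1g+\Sq^1g'$, of degree $13$, and by $\Sq^1r=\Sq^3\Sq^1g$. Both $\Sq^1r$ and $\Sq^2r$ are nonzero in the free module. Hence the next term of the resolution begins in degree at least $16$.

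It follows that $\operatorname{Ext}^{i,j}$ vanishes for $j-i=11$ and $j-i=13$. As $D_2X$ has finite type, the two homotopy groups vanish at $2$.
\end{proof}

\end{document}
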